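\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rmax}{rmax}

\begin{document}

\title{\large\bf The Hopf--Oleinik Lemma without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small We find the exact condition on a boundary paraboloid under which the normal derivative lemma and the boundary gradient estimate hold for all non-divergence operators with ellipticity ratio in $L_p$. Both elliptic and parabolic equations are treated. In particular, for elliptic operators the interior ball condition suffices if and only if $p>\frac32(n-1)$.}

\section{Introduction}

The normal derivative lemma of Zaremba \cite{Z}, Hopf \cite{Ho} and Oleinik \cite{O}, extended to parabolic equations by Nirenberg \cite{Ni}, depends on three things: the shape of the boundary, the size of the lower-order coefficients, and the ellipticity of the leading ones. The first two have been analysed in detail. This paper deals with the third.\medskip

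We study strong solutions of the equations
$${\cal L}u\equiv-a_{ij}(x)D_iD_ju+b_i(x)D_iu=f,\eqno({\bf NDE})$$
$${\cal M}u\equiv \partial_tu-a_{ij}(x;t)D_iD_ju+b_i(x;t)D_iu=f\eqno({\bf NDP})$$
with measurable coefficients. Let $\phi:[0,1]\to[0,\infty[$ be continuous and convex, $\phi(0)=0$, and put
$$T^{\pm}_R=\{x\in\mathbb R^n:\ |x'|<R,\ \pm\phi(|x'|)<x_n<R\},\qquad 0<R\le1.$$
In the elliptic case the lemma and its counterpart, the boundary gradient estimate, are the implications
$${\cal L}u\ge0,\ \ u>0\ \ \mbox{in}\ T^+_R\quad\Longrightarrow\quad
\liminf_{x_n\to+0}\frac{u(0,x_n)}{x_n}>0;\eqno({\bf ZHO})$$
$${\cal L}u\le0\ \ \mbox{in}\ T^-_R,\ \ u\le0\ \ \mbox{for}\ x_n=-\phi(|x'|)\quad\Longrightarrow\quad u(x)\le C|x|.\eqno({\bf BGE})$$

For uniformly elliptic operators without drift, each of them is equivalent to the Dini condition $\int_0^1\phi(r)r^{-2}dr<\infty$, see \cite{W}, \cite{S08}. General convex domains are treated in \cite{AN16}, and recent estimates beyond the Dini case can be found in \cite{TL}, \cite{AT}. Unbounded drifts were studied in \cite{LU}, \cite{S10}, and Nazarov \cite{Na} gave sharp conditions on them for both ({\bf NDE}) and ({\bf NDP}). All these papers assume uniform ellipticity. There are also versions of ({\bf ZHO}) for degenerate operators, see \cite{AZ} and the survey \cite[\S2.2]{AN22}, but they require pointwise bounds on the degeneration.\medskip

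We assume only that the ratio $\kappa$ of the largest to the smallest eigenvalue of $(a_{ij})$ belongs to $L_p$. The interior theory under hypotheses of this kind is due to Trudinger \cite{Tr} and Bella--Sch\"affner \cite{BS} for divergence type equations, and to Armstrong--Smart \cite{AS} and Bowman \cite{Bo} for ({\bf NDE}). As far as we know, neither ({\bf ZHO}) nor ({\bf BGE}) has been obtained in this setting.

Our main result is the following criterion (Theorems 2.4 and 2.6). {\it Let $n-1<p<\infty$. Each of the properties {\rm({\bf ZHO})} and {\rm({\bf BGE})} holds for all operators with $b_i\equiv0$ and $\kappa\in L_p$ if and only if}
$$\int\limits_0^1\Big(\frac{\phi(r)}{r^{1+\alpha}}\Big)^{\frac{\sigma}{\sigma-1}}\,\frac{dr}r<\infty,\eqno({\bf D}_p)$$
{\it where $\sigma=2(p-n)+3$ and $\alpha=n/\sigma$.} For $p=\infty$ this is the Dini condition. For $p<n-1$ both properties fail even at a flat boundary. The parabolic criterion has the same form, with $p>n$, $\sigma=2(p-n)+1$ and $\alpha=(n+2)/\sigma$. For the standard boundaries the exact ranges of $p$ are as follows.
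$$\begin{array}{l|c|c}
&({\bf NDE})&({\bf NDP})\\ \hline
\phi\equiv0\ \ \mbox{(flat boundary)}&p\ge n-1&p\ge n\\[3pt]
\phi=r^2\ \ \mbox{(ball condition)}&p>\frac32(n-1)&p>\frac12(3n+1)\\[3pt]
\phi=r^{1+\beta},\ \ 0<\beta\le1&p>n-\frac32+\frac n{2\beta}&p>n-\frac12+\frac{n+2}{2\beta}
\end{array}$$
The positive results also admit unbounded drifts.\medskip

The condition $\kappa\in L_p$ is supercritical: the mean of $\kappa^p$ over a small ball may be huge. The constants in growth lemmas and in the Harnack inequality therefore degenerate at small scales, and we use neither tool. We work in cylinders whose ratio of width to height grows at a rate determined by the distribution function of $\kappa$. There a simple barrier fails only where $\kappa$ is large, and Aleksandrov's method controls the failure. For $n\ge3$, examples in which $\kappa$ is large throughout such a cylinder do not reach the threshold. We reach it by means of rapidly oscillating coefficients.

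Several ingredients are borrowed. Iteration in thin cylinders is used in \cite{Na}, following \cite{LU} and \cite{S10}. We track a slope and an error as in \cite{HLW}, \cite{LXZ}. Integrals restricted to the set of bad ellipticity appear in \cite{AS}. The oscillating coefficients come from a staircase laminate, a device due to Faraco \cite{Fa}; see also \cite{CFM}.

Section 2 contains the elliptic results and Section 3 the parabolic ones.\medskip

We use the following notation. Points of $\mathbb R^n$, $n\ge2$, are written as $x=(x',x_n)$, and similarly ${\bf b}=(b_i)=({\bf b}',b_n)$. The matrix ${\cal A}=(a_{ij})$ is symmetric and positive definite a.e. Differential inequalities are understood a.e. Further, $B_r=\{|x|<r\}$, $f_+=\max\{f,0\}$, and
$$P_{r,h}=\{x:\ |x'|<r,\ |x_n|<h\}.$$
A box is an open rectangular parallelepiped with edges parallel to the axes. The letters $N$ and $C$ stand for positive constants.

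\section{Elliptic case}

In this section $\Omega$ is a bounded open set, and solutions belong to $W^2_{n,loc}(\Omega)\cap{\cal C}(\overline\Omega)$. We denote by $\lambda$ and $\Lambda$ the smallest and the largest eigenvalues of $\cal A$, and $\kappa=\Lambda/\lambda$. In order to reuse the computations in Section 3, we put
\begin{equation}\label{exp}
m=n-1,\quad d=n;\qquad \sigma=2(p-m)+1,\quad \sigma'=\frac\sigma{\sigma-1},\quad \alpha=\frac d\sigma.
\end{equation}

We start with the geometric inequality behind the Aleksandrov maximum principle \cite{Al}.\medskip

{\bf Proposition 2.1}. {\it Let $G\subset B_2$ be open, and let $0<\delta\le1$. Suppose that $v\in W^2_{n,loc}(G)\cap{\cal C}(\overline G)$, $v\le0$ on $\partial G$, and $\sup v>\delta$. Then}
$$\int\limits_E\det(-D^2v)\,dy\ge N_0(n)\,\delta^n,\qquad E=\{|Dv|\le1,\ D^2v\le0\}.$$

{\bf Proof}. The set $G'=\{v>\delta/8\}$ is compactly contained in $G$. Let $v_j$ be mollifications of $v$. For large $j$ and $|\xi|<\delta/8$, the function $v_j-\xi\cdot y$ attains its maximum over $\overline{G'}$ at an interior point. The area formula gives the inequality for $v_j$ in $G'$. The integrand, including the indicator of $E$, is an upper semicontinuous function of $(Dv,D^2v)$ bounded by $C|D^2v|^n$. So we can pass to the limit along a subsequence which converges a.e. and is dominated in $L_n$.\hfill$\square$\medskip

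For $0<h\le r$ and $0<\theta\le1$ we measure the degeneration of $\cal L$ in $P_{r,h}$ by the quantity
$${\cal E}(r,h,\theta)=r^{n-1}h\int\limits_{\Omega\cap P_{r,h}}\frac{F^n}{\det{\cal A}}\,dx,\qquad
F=\Big(8\Big[\frac{\tr{\cal A}}{r^2}+\frac{|{\bf b}'|}r+\frac{|b_n|}{\theta h}\Big]-\frac{a_{nn}}{h^2}\Big)_+.$$
The next statement replaces the boundary growth lemma.\medskip

{\bf Lemma 2.2}. {\it Let $0<\delta\le1$ and ${\cal E}(r,h,\theta)<N_0\delta^n$. Let $|c|\le h/2$, $|\gamma|\le3$, and let $G$ be an open subset of $\Omega\cap P_{r,h}\cap\{x_n>c\}$. Put $y'=x'/r$, $y_n=(x_n-c)/h$ and
$$W=\gamma y_n-y_n^2+8\big(|y'|-\tfrac12\big)_+^2.$$
If ${\cal L}V\le |b_n|/(\theta h)$ in $G$ and $V\le W$ on $\partial G$, then $V\le W+\delta$ in $G$.}\medskip

{\bf Proof}. In $G$ we have $|y'|<1$ and $0<y_n<\frac32$. Hence $|y|<2$ and
$$D^2_{y'}W\le16\,I,\qquad |D_{y'}W|\le8,\qquad |D_{y_n}W|\le6.$$
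Suppose that $v=V-W$ exceeds $\delta$ somewhere, and apply Proposition 2.1 in the variables $y$. Almost everywhere on $E$,
\begin{multline*}
-a_{ij}D_iD_jv={\cal L}V+a_{ij}D_iD_jW-b_iD_i(W+v)\\
\le\frac{|b_n|}{\theta h}+\frac{16\tr{\cal A}}{r^2}-\frac{2a_{nn}}{h^2}+\frac{9|{\bf b}'|}r+\frac{7|b_n|}h\le2F.
\end{multline*}
By the inequality of arithmetic and geometric means, $\det{\cal A}\cdot\det(-D_x^2v)\le F^n$ on $E$. Since $\det D^2_yv\,dy=r^{n-1}h\det D^2_xv\,dx$, we obtain $N_0\delta^n\le{\cal E}(r,h,\theta)$, a contradiction.\hfill$\square$\medskip

Iteration gives a test which applies to an individual operator.\medskip

{\bf Theorem 2.3}. {\it Let $H\ge1$ and $\delta=\frac1{100H}$. Suppose that there are numbers $0<h_k\le r_k<R$ and $\theta_k>0$, $k\ge0$, such that $r_{k+1}\le r_k/2$, $h_k/H\le h_{k+1}\le h_k$, and
\begin{equation}\label{test}
{\cal E}(r_k,h_k,\theta_k)<N_0\delta^n,\qquad \sum_k\Big(\frac{\phi(r_k)}{h_k}+\theta_k\Big)\le\delta.
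\end{equation}

{\bf 1}. Let $\Omega\subset T^-_R$, ${\cal L}u\le0$ in $\Omega$, and $u\le0$ on $\partial\Omega\cap\{|x'|<R,\ x_n<R\}$. Then
$$u(x)\le\frac{8H}{h_0}\,|x|\,\sup_\Omega u_+\qquad\mbox{in}\ \ \Omega.$$

{\bf 2}. Let $\Omega=T^+_R$, and let ${\cal L}u\ge0$, $u>0$ in $\Omega$. Then, as $x\to0$ in $\Omega$,}
$$u(x)\ge\frac{\mu}{3h_0}\,x_n-o(|x|),\qquad \mu=\min_{|x'|\le r_0}u(x',h_0)>0.$$

{\bf Proof}. We write $P_k=P_{r_k,h_k}$, $\phi_k=\phi(r_k)$, $\eta_k=\phi_k/h_k$. For $\gamma=3$ the function $W$ of Lemma 2.2 is nonnegative. Moreover, $W\ge1$ for $|x'|=r$ and for $x_n=h$, and $W\le3y_n$ for $|x'|\le r/2$.\medskip

{\bf 1}. We may assume that $\sup u>0$. We construct $M_k\ge0$ and $e_k>0$ such that
\begin{equation}\label{up}
u\le M_kx_n+e_kh_k\qquad\mbox{in}\ \ \Omega\cap P_k,
\end{equation}
starting from $M_0=0$ and $e_0=\sup u/h_0$. Given (\ref{up}), put $\bar e_k=e_k+M_k\theta_k$ and
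$$c=-\phi_k,\qquad G=\Omega\cap P_k,\qquad V=\frac{u-M_k(x_n-c)}{\bar e_kh_k}.$$
Then ${\cal L}V\le|b_n|/(\theta_kh_k)$ and $V\le1$ in $G$, while $V\le0$ on $\partial\Omega\cap P_k$. Lemma 2.2 with $\gamma=3$ gives
$$u\le(M_k+3\bar e_k)(x_n+\phi_k)+\delta\bar e_kh_k\qquad\mbox{in}\ \ \Omega\cap P_{k+1}.$$
Thus (\ref{up}) holds at the next step with
$$M_{k+1}=M_k+3\bar e_k,\qquad e_{k+1}=H(M_{k+1}\eta_k+\delta\bar e_k).$$
Let $S_K=\sum_{k\le K}\bar e_k$. Then $M_K\le3S_K$, and summation gives
$$S_K\le e_0+H\delta S_K+H\delta M_K\le e_0+\tfrac4{100}S_K.$$
Hence $e_k\le2e_0$ and $M_k\le6e_0$ for all $k$. If $h_{k+1}\le|x|<h_k$, then (\ref{up}) yields $u(x)\le(6+2H)e_0|x|$. For $|x|\ge h_0$ the estimate is trivial.\medskip

{\bf 2}. Now we construct $M_k>0$ and $e_k>0$, $k\ge1$, such that
\begin{equation}\label{low}
u\ge M_kx_n-e_kh_k\qquad\mbox{in}\ \ \Omega\cap P_k.
\end{equation}
First take $c=\phi_0$, $G=P_0\cap\{x_n>c\}\subset\Omega$, $\gamma=-1$ and $V=-2u/\mu$. On the top of $G$ we have $V\le-2\le W$, and on the rest of $\partial G$ we have $V\le0\le W$. By Lemma 2.2, $2u/\mu\ge(x_n-\phi_0)/h_0-\delta$ in $G\cap P_1$. At the other points of $\Omega\cap P_1$ this is obvious. So (\ref{low}) holds for $k=1$ with
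$$M_1=\frac\mu{2h_0},\qquad e_1=H(\eta_0+\delta)M_1\le\frac{M_1}{50}.$$

Given (\ref{low}), put $\bar e_k=e_k+M_k\theta_k$ and apply Lemma 2.2 with $\gamma=3$ to
$$c=\phi_k,\qquad G=P_k\cap\{x_n>c\},\qquad V=\frac{M_k(x_n-c)-u}{\bar e_kh_k}.$$
Here $V\le1$ in $G$ and $V\le0$ for $x_n=c$. We obtain
$$u\ge(M_k-3\bar e_k)x_n-M_k\phi_k-\delta\bar e_kh_k\qquad\mbox{in}\ \ \Omega\cap P_{k+1};$$
for $x_n\le\phi_k$ this inequality is again obvious. Thus we can take
$$M_{k+1}=M_k-3\bar e_k,\qquad e_{k+1}=H(M_k\eta_k+\delta\bar e_k).$$
As long as $M_1,\dots,M_K$ are positive, the sum $S_K=\sum_{k=1}^K\bar e_k$ satisfies $S_K\le e_1+H\delta S_K+H\delta M_1$. Hence $S_K\le M_1/30$ and $M_{K+1}\ge\frac9{10}M_1$. So the construction never stops, and $e_k\to0$. For $h_{k+1}\le|x|<h_k$ we get $u(x)\ge\frac9{10}M_1x_n-He_k|x|$.\hfill$\square$\medskip

We can now prove the sufficiency of $({\bf D}_p)$.\medskip

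{\bf Theorem 2.4}. {\it Let $n-1<p<\infty$, and let $\phi$ satisfy $({\bf D}_p)$. Suppose that
\begin{equation}\label{coef}
\kappa\in L_p(\Omega),\qquad \frac{|{\bf b}|}\lambda\in L_q(\Omega),\qquad d+\frac{(n-1)\alpha}{1+\alpha}<q<\infty.
\end{equation}

{\bf 1}. If $\Omega$ and $u$ are as in part {\bf 1} of Theorem 2.3, then $u(x)\le N_1|x|\sup u_+$ in $\Omega$. The constant $N_1$ depends only on $n$, $p$, $q$, $R$, $\phi$ and the norms in (\ref{coef}).\medskip

{\bf 2}. If $\Omega$ and $u$ are as in part {\bf 2} of Theorem 2.3, then $u(x)\ge c\,x_n-o(|x|)$ as $x\to0$ in $\Omega$, with some $c>0$. In particular, {\rm({\bf ZHO})} holds.}\medskip

{\bf Proof}. Let $\rho=r/h\ge1$. Since $\theta h\le r$, we have
$$F\le\Big(\frac{8n\Lambda}{r^2}-\frac\lambda{2h^2}\Big)_++\Big(\frac{16|{\bf b}|}{\theta h}-\frac\lambda{2h^2}\Big)_+.$$
The first term vanishes unless $\kappa>\rho^2/(16n)$, and the second one vanishes unless $|{\bf b}|/\lambda>\theta/(32h)$. Using $\det{\cal A}\ge\Lambda\lambda^{n-1}\ge\lambda^n$, we obtain, with $C_1=C_1(n,q)$,
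\begin{equation}\label{E}
{\cal E}(r,h,\theta)\le\frac{C_1}{\rho\,r^d}\int\limits_{\{\kappa>\rho^2/C_1\}}\kappa^m
+C_1\,\frac{\rho^{n-1}h^{q-d}}{\theta^q}\int\limits_\Omega\Big(\frac{|{\bf b}|}\lambda\Big)^q.
\end{equation}

We fix the proportions of the cylinders first and their sizes afterwards. Put
$$\rho_k=4^{\alpha k},\qquad c_k=\rho_k^{2(p-m)}\int\limits_{\{\kappa>\rho_k^2/C_1\}}\kappa^m,\qquad
\bar c_k=2^{-k}+\sum_{j\ge0}2^{-|k-j|}c_j.$$
Since $p>m$, summing a geometric progression under the integral gives $\sum c_k\le C\int\kappa^p$. Thus
$$\sum_k\bar c_k\le C\Big(1+\int\kappa^p\Big),\qquad \bar c_k\ge c_k,\qquad \tfrac12\le\bar c_{k+1}/\bar c_k\le2.$$
With a large constant $A$, define
$$r_k=(A\bar c_k)^{1/d}\,4^{-k},\qquad h_k=r_k/\rho_k.$$
Then $\frac18\le r_{k+1}/r_k\le\frac12$, and we can take $H=8\cdot4^\alpha$. Since $\rho_k^\sigma=4^{dk}$, the first term in (\ref{E}) is at most $C_1/A$. We choose $A$ so that this is less than $N_0\delta^n/2$.

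Next, $\rho_k^{n-1}h_k^{q-d}\le C4^{-\epsilon k}$, where $\epsilon=(1+\alpha)(q-d)-(n-1)\alpha>0$. For the summable sequence $\theta_k=4^{-\epsilon k/(2q)}$ the second term in (\ref{E}) tends to zero.

Finally,
$$\frac{\phi(r_k)}{h_k}=(A\bar c_k)^{1/\sigma}\,\frac{\phi(r_k)}{r_k^{1+\alpha}}.$$
The function $\phi$ is nondecreasing and the intervals $]r_k,2r_k[$ are disjoint. So, if $2r_{k_0}<R$, the H\"older inequality gives
$$\sum_{k\ge k_0}\frac{\phi(r_k)}{h_k}\le C\Big(\sum_k\bar c_k\Big)^{\frac1\sigma}
\bigg(\int\limits_0^{2r_{k_0}}\Big(\frac{\phi(r)}{r^{1+\alpha}}\Big)^{\sigma'}\frac{dr}r\bigg)^{\frac1{\sigma'}}.$$
Hence the hypotheses of Theorem 2.3 hold after the first $k_0$ terms of the sequences are discarded. Since $C^{-1}8^{-k}\le r_k\le C4^{-k}$, both $k_0$ and a lower bound for $h_{k_0}$ depend only on the quantities listed in the statement.\hfill$\square$\medskip

{\bf Remark 1}. If $p>\frac32(n-1)$, that is, $\alpha<1$, then the assumption on $\bf b$ may be replaced by $|{\bf b}|\le C\tr{\cal A}$. Indeed, take $\theta_k=r_k\rho_k\le C4^{(\alpha-1)k}$. Then $\theta_kh_k=r_k^2$, and the first term in (\ref{E}), with a larger $C_1$, bounds the whole of $\cal E$.\medskip

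We relate these theorems to earlier work. For a uniformly elliptic operator take $r_k=2^{-k}$ and $h_k=cr_k$ with a small $c$. Then the leading coefficients drop out of $F$, and (\ref{test}) can be fulfilled for large $k$ provided that $\phi$ satisfies the Dini condition, $|{\bf b}|\in L_n$ and $\sum_k\|b_n\|_{L_n(\Omega\cap P_k)}<\infty$. So Theorem 2.3 recovers the Dini sufficiency of \cite{S08} and the conditions of \cite[Theorem 2.3]{Na} on the $L_n$ part of the drift. It does not cover the second part of the drift in \cite{Na}, which may blow up along the whole boundary. As $p\to\infty$, the restriction on $q$ in (\ref{coef}) becomes the condition $q>n$ of \cite{LU}.

In contrast to \cite{AZ}, Theorem 2.4 allows $\tr{\cal A}/a_{nn}$ to be essentially unbounded on every open set. It also covers exponents far below those for which the Harnack inequality is proved in \cite{Bo}, where $p$ is of order $n^2$.\medskip

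We turn to the necessity of $({\bf D}_p)$. A quadratic polynomial with second derivatives $(\tau,\dots,\tau,-1)$ is a subsolution for an operator with $\kappa\asymp\tau^{-1}$. The next lemma shows that a uniformly small perturbation of the polynomial reduces the mean value of $\kappa^p$ by the factor $\tau^{m-1}$.\medskip

{\bf Lemma 2.5}. {\it Let $p>m-1$ and $0<\tau\le1$. Let $\xi\in[-1,1]^n$ have at least $m$ coordinates not less than $\tau$. Then for every box $\Pi$ and every $\ep>0$ there are $\psi\in{\cal C}_0^\infty(\Pi)$ with $|\psi|<\ep$ and Lipschitz functions $a_1,\dots,a_n\ge1$ on $\Pi$ such that}
$$\sum_ia_i\,(\xi_i+D_i^2\psi)\ge0\ \ \mbox{\it in}\ \Pi,\qquad
\int\limits_\Pi\max_ia_i^p\le N_2(n,p)\,\tau^{m-1-p}\,|\Pi|.$$

{\bf Proof}. Put ${\cal D}\psi=(D_1^2\psi,\dots,D_n^2\psi)$. On the open set ${\cal U}=\{\xi:\ \min_i\xi_i>-2,\ \max_i\xi_i>0\}$ define
$$J(\xi)=(\max_i\xi_i)^{-p},\qquad \overline J(\xi)=\inf\int\limits_KJ(\xi+{\cal D}\psi).$$
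Here $K$ is the unit cube, and the infimum is taken over $\psi\in{\cal C}_0^\infty(K)$ which are admissible in the sense that $\xi+{\cal D}\psi$ takes values in $\cal U$. Clearly, $\overline J\le J$. The dilation $\psi\mapsto l^2\psi(\cdot/l)$ preserves the values of ${\cal D}\psi$. We fill a box $\Pi$, up to a set of small measure, with small cubes and obtain an admissible $\psi\in{\cal C}_0^\infty(\Pi)$ such that
\begin{equation}\label{fill}
|\psi|<\ep,\qquad\int\limits_\Pi J(\xi+{\cal D}\psi)\le(\overline J(\xi)+\ep)|\Pi|.
\end{equation}

Let $\xi^0$ and $\xi^1$ differ only in the $i$-th coordinate, and let the segment $[\xi^0,\xi^1]$ lie in $\cal U$. We claim that
\begin{equation}\label{split}
\overline J(\xi)\le(1-\vartheta)\overline J(\xi^0)+\vartheta\overline J(\xi^1)\qquad\mbox{for}\ \ \xi=(1-\vartheta)\xi^0+\vartheta\xi^1,\quad 0<\vartheta<1.
\end{equation}
Take the $1$-periodic step function equal to $\xi^0_i-\xi_i$ and $\xi^1_i-\xi_i$ on intervals of lengths $1-\vartheta$ and $\vartheta$, and mollify it at the scale $\ep$. The result has zero mean, so it equals $\Theta''$ for a smooth periodic $\Theta$. Let $\chi\in{\cal C}_0^\infty(K)$, $0\le\chi\le1$, be equal to $1$ on a cube of measure $1-\ep$. For $\psi_j=j^{-2}\chi\,\Theta(jx_i)$ we have
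$${\cal D}\psi_j=\chi\,\Theta''(jx_i)\,{\bf e}_i+O(1/j),$$
and the remainder vanishes in that cube. For large $j$ the values of $\xi+{\cal D}\psi_j$ lie in a compact neighborhood of the segment, which is contained in $\cal U$ and independent of $\ep$. They equal $\xi^0$ and $\xi^1$ on finite unions of boxes of measures $1-\vartheta+O(\ep)$ and $\vartheta+O(\ep)$. Adding to $\psi_j$ a function from (\ref{fill}) in each of these boxes and letting $\ep\to0$, we get (\ref{split}).

For $1\le l\le m$ let $J_l(\tau)$ be the supremum of $\overline J$ over the vectors in $[-1,1]^n$ with at least $l$ coordinates not less than $\tau$. Then $J_l(\tau)\le\tau^{-p}$. Let $l\ge2$ and $\tau\le\frac12$. Take such a vector and treat its $l$ distinguished coordinates one by one. A coordinate lying in $[\tau,2\tau[$ is a convex combination of $2\tau$ and $-1$, where $-1$ has weight at most $\tau$. The corresponding segment lies in $\cal U$, since another coordinate is positive. The endpoint containing $-1$ still has $l-1$ coordinates not less than $\tau$, and we continue with the other endpoint. By (\ref{split}),
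$$J_l(\tau)\le J_l(2\tau)+l\tau J_{l-1}(\tau).$$
Since $p>l-1$, summation over the values $\tau,2\tau,4\tau,\dots$ and induction on $l$ give $J_l(\tau)\le C\tau^{l-1-p}$.

Now take $\psi$ from (\ref{fill}) with $\ep\le1$, and put
$$\zeta=\xi+{\cal D}\psi,\qquad a_i=1+\frac{2n\,(\zeta_i)_+}{\sum_j(\zeta_j)_+^2}.$$
Then $\sum a_i\zeta_i=\sum\zeta_i+2n\ge0$ and $a_i^p\le C(1+J(\zeta))$. The functions $a_i$ are Lipschitz because $\zeta$ is smooth and ranges over a compact subset of $\cal U$.\hfill$\square$\medskip

We shall glue subsolutions by the regularized maximum (see \cite[Ch.~I, \S5]{De})
$$\rmax(s_1,\dots,s_l)=\int\max_i(s_i+y_i)\prod_i\chi(y_i)\,dy,$$
where $\chi$ is a smooth even probability density supported in $[-\frac14,\frac14]$. This function is smooth, convex and nondecreasing in each argument. It lies between $\max s_i$ and $\max s_i+\frac14$. An argument which is smaller than another one by at least $\frac12$ may be deleted, and $\rmax(s)=s$. By the chain rule, $\rmax$ of smooth subsolutions is a subsolution.\medskip

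{\bf Theorem 2.6}. {\it Let $n-1<p<\infty$, and suppose that $({\bf D}_p)$ fails. Then there is an operator ${\cal L}=-\sum a_i(x)D_i^2$ with $\kappa\in L_p(B_2)$, whose coefficients are positive and locally Lipschitz outside the origin, and there are continuous functions $U^\pm$, smooth outside the origin, such that $U^\pm(0)=0$ and\medskip

{\bf 1}. ${\cal L}U^-\le0$; $U^-\le0$ for $x_n\le-\phi(|x'|)$; $U^-(0,x_n)/x_n\to+\infty$ as $x_n\to+0$.\medskip

{\bf 2}. ${\cal L}U^+\ge0$; $U^+>0$ for $x_n>\phi(|x'|)$; $U^+(0,x_n)/x_n\to0$ as $x_n\to+0$.}\medskip

{\bf Proof}. {\it Step 1: the scales.} Let $r_k=16^{-k}$ and $\Phi_k=\phi(r_k/2)/r_k$, $k\ge0$. The sequence $\Phi_k$ is nonincreasing, and $(\Phi_kr_k^{-\alpha})\notin\ell_{\sigma'}$ because $({\bf D}_p)$ fails. Hence there is a nonnegative sequence $(\beta_k)\in\ell_\sigma$ with $\beta_0\ge1$ and $\sum\beta_k\Phi_kr_k^{-\alpha}=\infty$. Put
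$$\rho_k=r_k^{-\alpha}\sum_{j\le k}\beta_j\Big(\frac{r_k}{r_j}\Big)^{\alpha/2},\qquad h_k=\frac{r_k}{\rho_k}.$$
Then $\rho_0\ge1$, $\rho_{k+1}\ge4^\alpha\rho_k$ and $h_{k+1}\le h_k/16$. By Young's convolution inequality,
\begin{equation}\label{cost}
\sum_k\rho_k^\sigma r_k^d=\sum_k(\rho_kr_k^\alpha)^\sigma<\infty.
\end{equation}
Further, let
$$g_k=\min\{\Phi_k,1/\rho_k\},\qquad\omega_k=g_k-g_{k+1},\qquad\eta_k=\omega_k\rho_k.$$
Then $g_k\downarrow0$ and $0\le\eta_k\le g_k\rho_k\le1$. Also $\sum\eta_k=\infty$, since
$$\infty=\sum_k\min\{\beta_k\Phi_kr_k^{-\alpha},1\}\le\sum_kg_k\rho_k=\sum_j\omega_j\sum_{k\le j}\rho_k\le C\sum_j\eta_j.$$
We also note that
\begin{equation}\label{geom}
|x|\,g_i\le2|x_n|\qquad\mbox{if}\ \ |x|\ge r_i\ \ \mbox{and}\ \ |x_n|\ge\phi(|x'|).
\end{equation}
For $|x_n|\ge|x|/2$ this follows from $g_i\le1$. Otherwise $|x'|\ge|x|/2\ge r_i/2$, and convexity gives $\phi(|x'|)\ge2|x'|\Phi_i\ge|x|g_i$.\medskip

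{\it Step 2: the operator.} The boxes
$$\Pi_k=\{|x_i|<4r_k\ \ (i<n),\quad h_k/2<x_n<4h_k\}$$
are disjoint. The polynomial
$$\Psi_k=3+\frac{|x'|^2}{r_k^2}-16\Big(\frac{x_n}{h_k}-2\Big)^2$$
satisfies ${\cal D}\Psi_k=32h_k^{-2}(\tau,\dots,\tau,-1)$ with $\tau=1/(16\rho_k^2)$. Lemma 2.5 provides coefficients $a_i\ge1$ and a smooth function $\widetilde\Psi_k$ in $\Pi_k$ such that $|\widetilde\Psi_k-\Psi_k|\le\frac14$, $\sum a_iD_i^2\widetilde\Psi_k\ge0$, and
$$\int\limits_{\Pi_k}\max_ia_i^p\le C\rho_k^{2(p-m+1)}|\Pi_k|\le C\rho_k^\sigma r_k^d.$$
We multiply $a_i-1$ by a cut-off function supported in $\Pi_k$ and equal to $1$ on
$$\Pi_k'=\{|x|<3r_k,\ h_k<x_n<3h_k\},$$
and set $a_i=1$ outside all the boxes. This defines $\cal L$. Since $\kappa\le\max a_i$, (\ref{cost}) gives $\kappa\in L_p(B_2)$.\medskip

{\it Step 3: the building blocks.} For a fixed $k$ consider four functions:
$$\begin{array}{ll}
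f_1=-1\quad\mbox{in}\ \mathbb R^n;&f_2=13\big(|x|/r_k-2\big)\quad\mbox{in}\ \mathbb R^n;\\[3pt]
f_3=x_n/h_k\quad\mbox{in}\ \{|x|<3r_k,\ x_n<2h_k\};\qquad&f_4=\widetilde\Psi_k\quad\mbox{in}\ \Pi_k'.
\end{array}$$
Let $Z_k(x)$ be $h_k$ times the regularized maximum of those functions which are defined at $x$. We have the following inequalities:
$$\begin{array}{ll}
f_3\le2,\ \ f_4\le12\frac14,\ \ f_2=13&\mbox{for}\ \ |x|=3r_k;\\[3pt]
f_3=2,\ \ f_4\ge2\frac34&\mbox{for}\ \ x_n=2h_k;\\[3pt]
f_4\le-3\frac34&\mbox{for}\ \ x_n=h_k\ \ \mbox{and}\ \ x_n=3h_k.
\end{array}$$
So $f_3$ and $f_4$ may be deleted near the boundaries of their domains, and $f_2$ may be deleted near the origin. Hence $Z_k$ is smooth. The functions $f_1$, $f_2$, $f_3$ are convex, and ${\cal L}f_4\le0$ in $\Pi_k'$. Therefore ${\cal L}Z_k\le0$. The definition also gives
\begin{equation}\label{Z1}
-h_k\le Z_k\le13\max\{h_k,\ |x|/\rho_k\},
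\end{equation}
and $Z_k=13(|x|/\rho_k-2h_k)$ for $|x|\ge3r_k$. If $|x|\le r_k$ and $x_n\le h_k$, then $Z_k=h_k\rmax(-1,x_n/h_k)$. At such points
\begin{equation}\label{Z2}
Z_k=x_n\ \ \mbox{if}\ x_n\ge-h_k/2;\qquad Z_k\le-h_k/2\ \ \mbox{otherwise}.
\end{equation}

{\it Step 4: summation.} Define
\begin{equation}\label{U}
M_0^\pm=1,\quad\mu_k^\pm=\frac{\eta_kM_k^\pm}{100},\quad M_{k+1}^\pm=M_k^\pm\mp\mu_k^\pm;\qquad
U^\pm=x_n\mp\sum_k\mu_k^\pm Z_k.
\end{equation}
Since $\sum\eta_k=\infty$, we have $M_k^+\downarrow0$ and $M_k^-\uparrow\infty$. For either sign,
\begin{equation}\label{sums}
\sum_{k\ge j}\mu_kh_k\le\frac{M_jh_j}{50},\qquad\sum_{k\ge i}\frac{\mu_k}{\rho_k}\le\frac{M_ig_i}{50}.
\end{equation}
The first inequality follows from $\eta_k\le1$ and $h_{k+1}\le h_k/16$. For the second one, note that $\mu_k/\rho_k=M_k\omega_k/100$ and $\eta_kg_k\le\omega_k$. Thus
$$M_{k+1}g_{k+1}\le M_k\Big(1+\frac{\eta_k}{100}\Big)(g_k-\omega_k)\le M_kg_k-\tfrac12M_k\omega_k,$$
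and it remains to sum over $k\ge i$.

By (\ref{Z1}) and (\ref{sums}), the series in (\ref{U}) converges locally uniformly. Outside a neighborhood of the origin its tail has the form $C|x|-C'$. So $U^\pm$ are continuous, smooth outside the origin, and $\pm{\cal L}U^\pm\ge0$. By (\ref{Z2}), $U^\pm(0)=0$.

Let $x'=0$, $x_n>0$, and let $j$ be the first index with $h_j<x_n$. Then $Z_k(x)=x_n$ for $k<j$. The lower bound in (\ref{Z1}) and (\ref{sums}) give
$$U^+(0,x_n)\le\tfrac{51}{50}M_j^+x_n,\qquad U^-(0,x_n)\ge\tfrac{49}{50}M_j^-x_n.$$
This proves both limit relations.

It remains to check the signs. Let $x\ne0$, $|x_n|\ge\phi(|x'|)$, and let $i$ be the first index with $r_i<|x|$. By (\ref{Z1}) and (\ref{sums}),
\begin{equation}\label{tail}
\sum_{k\ge i}\mu_kZ_k(x)\le\tfrac{13}{50}\,M_i|x|g_i.
\end{equation}

Suppose that $x_n>0$. Let $j\le i$ be the first index for which $r_j<|x|$ or $h_j<x_n$. For $k<j$ we have $Z_k(x)=x_n$. For $j\le k<i$ we have $Z_k(x)\le13h_k$, and if such $k$ exist, then $h_j<x_n$. Using (\ref{sums}), (\ref{tail}), (\ref{geom}) and $M_i^+\le M_j^+$, we get
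$$U^+(x)\ge M_j^+x_n\big(1-\tfrac{13}{50}-\tfrac{26}{50}\big)>0.$$

Suppose that $x_n\le0$, and put $\zeta=|x|g_i/2$. Then $x_n\le-\zeta$ by (\ref{geom}). For $k<i$ we have $\zeta\le r_kg_k/2\le h_k/2$, so $Z_k(x)\le-\zeta$ by (\ref{Z2}). Hence, by (\ref{tail}),
$$U^-(x)\le-M_i^-\zeta+\tfrac{13}{50}\,M_i^-|x|g_i\le0.\eqno\square$$

{\bf Remark 2}. ({\bf ZHO}) fails for the homogeneous equation as well. Solve ${\cal L}w_j=0$ in the convex sets $T_1^+\cap\{x_n>1/j\}$ with boundary data $U^+$ (see \cite[Theorem 6.13]{GT}). We have $0\le w_j\le U^+$, and $w_j$ decrease to a classical solution $w\le U^+$ in $T_1^+$. Away from the origin $\cal L$ is uniformly elliptic, so local barriers show that $w$ takes the boundary values $U^+$. Hence $w>0$.\medskip

The lower restriction on $p$ cannot be relaxed by flattening the boundary.\medskip

{\bf Theorem 2.7}. {\it Let $\phi\equiv0$ and $p>0$. Each of the properties {\rm({\bf ZHO})} and {\rm({\bf BGE})} holds for all operators with ${\bf b}\equiv0$ and $\kappa\in L_p$ if and only if $p\ge n-1$.}\medskip

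{\bf Proof}. If $\kappa\in L_m$, take $r_k=\theta_k=2^{-k}$ and $h_k=r_k^{1+d}$. Then $\rho_kr_k^d=1$, and ${\cal E}(r_k,h_k,\theta_k)\to0$ by (\ref{E}). So Theorem 2.3 applies after finitely many terms are discarded.

For the converse we may assume $m-1<p<m$. We work in $\{|x'|<\frac12,\ x_n>0\}$. Let $h_k=16^{-k}$, $y=x_n/h_k$ and $0<\tau_k\le\frac12$. Let $\Theta_k(y)$ be the ${\cal C}^1$ function which equals $3y-1$ for $y\le1$, has $\Theta_k''=-3/\tau_k$ on $]1,1+\tau_k[$, and is constant afterwards. In the box
$$\Pi_k=\{|x_i|<\tfrac12\ \ (i<n),\quad1<y<1+\tau_k\}$$
the function $\Psi_k=|x'|^2+\Theta_k(y)$ is quadratic. Lemma 2.5, with $\tau\asymp\tau_kh_k^2$, turns it into a subsolution $\widetilde\Psi_k$ by a perturbation supported in $\Pi_k$ and not exceeding $\frac14$ in modulus. Moreover,
$$\int\limits_{\Pi_k}\kappa^p\le C(\tau_kh_k^2)^{m-1-p}\,\tau_kh_k.$$
Since $p<m$, we can choose $\tau_k$ so that this is less than $2^{-k}$. Outside the boxes we set ${\cal L}=-\Delta$.

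Put $Z_k=h_k\rmax(y,\widetilde\Psi_k)$ for $y<1$ and $Z_k=h_k\widetilde\Psi_k$ for $y\ge1$. This function is of class ${\cal C}^{1,1}$ and is locally convex outside $\overline\Pi_k$, so ${\cal L}Z_k\le0$. Also, $0\le Z_k\le4h_k$, and $Z_k=x_n$ for $x_n\le h_k/8$. Define $U^\pm$ by (\ref{U}) with $\eta_k=1$. These functions belong to $W^2_{\infty,loc}$, and $\pm{\cal L}U^\pm\ge0$. If $j$ is the first index with $h_j<8x_n$, then the first inequality in (\ref{sums}) gives
$$|U^\pm(x)-M_j^\pm x_n|\le\tfrac{32}{50}\,M_j^\pm x_n.$$
Thus both functions are positive and vanish continuously at $x_n=0$, while $U^+/x_n\to0$ and $U^-/x_n\to\infty$.\hfill$\square$\medskip

{\bf Corollary 2.8}. {\it Let $\phi(r)=Cr^{1+\beta}$, $0<\beta\le1$. Each of the properties {\rm({\bf ZHO})} and {\rm({\bf BGE})} holds for all operators with ${\bf b}\equiv0$ and $\kappa\in L_p$ if and only if $p>n-\frac32+\frac n{2\beta}$.}\medskip

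Indeed, here $({\bf D}_p)$ means $\alpha<\beta$. The example for the critical $p$, which exceeds $n-1$, serves for all smaller exponents. The case $\beta=1$ is the ball condition of Hopf and Oleinik.\medskip

{\bf Remark 3}. For the single value $p=n-1$ and a curved boundary we do not give an exact criterion. The first paragraph of the proof of Theorem 2.7 shows that the condition $\int_0^1\phi(r)r^{-n-2}dr<\infty$ is sufficient.

\section{Parabolic case}

For $t\le0$ put $\varrho=(|x'|^2-t)^{1/2}$ and $\|(x;t)\|=(|x|^2-t)^{1/2}$. The paraboloids and cylinders are now
$${\cal T}_R^\pm=\{t<0,\ \varrho<R,\ \pm\phi(\varrho)<x_n<R\},\qquad{\cal P}_{r,h}=\{t<0,\ \varrho<r,\ |x_n|<h\}.$$
Solutions in a bounded open set $Q\subset\{t<0\}$ belong to $W^{2,1}_{n+1,loc}(Q)\cap{\cal C}(\overline Q)$.

The coefficient of $\partial_t$ is treated as one more eigenvalue. Namely, $\lambda$ and $\Lambda$ denote the smallest and the largest among the number $1$ and the eigenvalues of $\cal A$, and $\kappa=\Lambda/\lambda$. The exponents $\sigma$ and $\alpha$ in $({\bf D}_p)$ are given by (\ref{exp}) with
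$$m=n,\qquad d=n+2.$$

Proposition 2.1 is replaced by an inequality which goes back to Krylov \cite{Kr} and Tso \cite{Ts}.\medskip

{\bf Proposition 3.1}. {\it Let $G\subset B_2\times\,]-1,0[$ be open, and let $0<\delta\le1$. Suppose that $v\in W^{2,1}_{n+1,loc}(G)\cap{\cal C}(\overline G)$, $v\le0$ on $\partial G\cap\{t<0\}$, and $\sup v>\delta$. Then}
$$\int\limits_E\partial_tv\,\det(-D^2v)\,dydt\ge\widehat N_0(n)\,\delta^{n+1},\qquad E=\{|Dv|\le1,\ D^2v\le0,\ \partial_tv\ge0\}.$$

{\bf Proof}. Fix $(y^0;t^0)\in G$ with $v(y^0;t^0)>\delta$. The set $\{v\ge\delta/16,\ t\le t^0\}$ has a neighborhood $G'$ compactly contained in $G$. For $|\xi|<\delta/16$ and $\delta/4<\eta<3\delta/4$, the function $\eta+\xi\cdot y$ lies between $\delta/8$ and $7\delta/8$. A sufficiently close mollification $v_j$ reaches this function for the first time at an interior point of $G'$. At that point $Dv_j=\xi$, $D^2v_j\le0$ and $\partial_tv_j\ge0$. The map $(Dv_j,\,v_j-y\cdot Dv_j)$ sends this point to $(\xi,\eta)$, and its Jacobian is $\pm\partial_tv_j\det D^2v_j$. We apply the area formula and pass to the limit as in Proposition 2.1.\hfill$\square$\medskip

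{\bf Theorem 3.2}. {\it Let $n<p<\infty$, let $\phi$ satisfy $({\bf D}_p)$, and let (\ref{coef}) hold in $Q$.\medskip

{\bf 1}. Let $Q\subset{\cal T}_R^-$, ${\cal M}u\le0$ in $Q$, and $u\le0$ on $\partial Q\cap\{t<0,\ \varrho<R,\ x_n<R\}$. Then
$$u(x;t)\le N_3\,\|(x;t)\|\,\sup_Qu_+\qquad\mbox{in}\ \ Q,$$
where $N_3$ depends only on $n$, $p$, $q$, $R$, $\phi$ and the norms in (\ref{coef}).\medskip

{\bf 2}. Let $Q={\cal T}_R^+$ and ${\cal M}u\ge0$ in $Q$. Suppose that $u>0$ in $Q$ and in $T_R^+\times\{0\}$. Then $u(x;t)\ge c\,x_n-o(\|(x;t)\|)$ as $(x;t)\to0$ in $Q$, with some $c>0$. In particular,}
$$\liminf_{x_n\to+0}\frac{u(0,x_n;0)}{x_n}>0.$$

{\bf Proof}. Replace $\tr{\cal A}$ by $1+\tr{\cal A}$ in the definition of $F$, and put
$${\cal E}(r,h,\theta)=r^{n-1}h\int\limits_{Q\cap{\cal P}_{r,h}}\frac{F^{n+1}}{\det{\cal A}}\,dxdt.$$
We first check the analog of Lemma 2.2. Its hypothesis is ${\cal E}<\widehat N_0\delta^{n+1}$, the boundary inequality is required only for $t<0$, and
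$$W=\gamma y_n-y_n^2+8\big(\varrho/r-\tfrac12\big)_+^2.$$
The bounds on the spatial derivatives of $W$ are unchanged, and $\partial_tW\ge-4/r^2$. We apply Proposition 3.1 to $v=V-W$ in the variables $(y;t/r^2)$. On $E$ the same computation gives $\partial_tv-a_{ij}D_iD_jv\le2F$. Hence
$$\det{\cal A}\cdot\partial_tv\,\det(-D_x^2v)\le F^{n+1}.$$
The change of variables again produces the factor $r^{n-1}h$, and the analog of Lemma 2.2 follows.

The proof of Theorem 2.3 uses only this lemma and the identity ${\cal M}x_n=b_n$. So it remains valid with $\varrho$ in place of $|x'|$, with $\|(x;t)\|$ in place of $|x|$, and with $\mu=\min\{u:\ \varrho\le r_0,\ x_n=h_0,\ t\le0\}$.

Finally, $1+\tr{\cal A}\le(n+1)\Lambda$ and $\det{\cal A}\ge\Lambda\lambda^n\ge\lambda^{n+1}$. The two parts of $F$ thus contribute to $\cal E$ at most
$$\frac{Ch}{r^{n+3}}\int\limits_{\{\kappa>\rho^2/C\}}\kappa^n\qquad\mbox{and}\qquad
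\frac{Cr^{n-1}h}{(\theta h)^{n+1}}\Big(\frac\theta h\Big)^{n+1-q}\int\limits_Q\Big(\frac{|{\bf b}|}\lambda\Big)^q.$$
This is (\ref{E}) with $m=n$ and $d=n+2$. The sequences $r_k$, $h_k$, $\theta_k$ are then chosen exactly as in Theorem 2.4.\hfill$\square$\medskip

For uniformly parabolic operators the Dini condition in the variable $\varrho$ goes back to \cite{KH}; see \cite[Section 3]{Na} for unbounded drifts. As $p\to\infty$, the hypotheses of Theorem 3.2 become this condition and the restriction $q>n+2$ of \cite{LU}. The next theorem shows that $({\bf D}_p)$ is exact for finite $p$.\medskip

{\bf Theorem 3.3}. {\it Consider operators {\rm({\bf NDP})} with ${\bf b}\equiv0$ and $\kappa\in L_p$.\medskip

{\bf 1}. If $n<p<\infty$ and $({\bf D}_p)$ fails, then each of the two conclusions of Theorem 3.2 fails for some such operator.\medskip

{\bf 2}. If $\phi\equiv0$, then each of these conclusions (with a constant depending on the operator) holds for all such operators if and only if $p\ge n$.}\medskip

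{\bf Proof}. Lemma 2.5 holds in $\mathbb R^{n+1}$ with $\xi\in[-1,1]^{n+1}$ and
$${\cal D}\psi=(D_1^2\psi,\dots,D_n^2\psi,-\partial_t\psi).$$
In its proof one uses the dilations $l^2\psi(x/l;t/l^2)$. To split the last coordinate in (\ref{split}), one takes $\psi_j=-j^{-1}\chi\,\Theta'(jt)$. The lemma gives $n+1$ coefficients $a_i\ge1$. The operator
$${\cal M}=\partial_t-\sum_{i\le n}\frac{a_i}{a_{n+1}}\,D_i^2$$
then has $\kappa\le\max a_i$.\medskip

{\bf 1}. We repeat the proof of Theorem 2.6 for $t\le0$, replacing $|x'|$ by $\varrho$ and $|x|$ by $\|(x;t)\|$. The boxes $\Pi_k$ get the additional side $|t|<16r_k^2$, and $|x'|^2$ in $\Psi_k$ becomes $|x'|^2-t$. Since $-\partial_t\Psi_k=r_k^{-2}$, the vector $\frac1{32}h_k^2\,{\cal D}\Psi_k$ has $m=n$ coordinates not less than $1/(32\rho_k^2)$. Hence
$$\int\limits_{\Pi_k}\kappa^p\le C\rho_k^{2(p-n+1)}r_k^{n+1}h_k=C\rho_k^\sigma r_k^d,$$
as required in (\ref{cost}). The function $\|(x;t)\|$ is convex in $x$ and decreasing in $t$. So $f_1$, $f_2$, $f_3$ are still subsolutions for every operator without drift. The rest of the proof is unchanged, because $\|(x;t)\|^2=\varrho^2+x_n^2$.\medskip

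{\bf 2}. We repeat the proof of Theorem 2.7 with the same substitutions, adding the side $|t|<\frac14$ to the boxes. Outside $\overline\Pi_k$ the function $Z_k$ is locally convex in $x$ and nonincreasing in $t$, so again ${\cal M}Z_k\le0$.\hfill$\square$\medskip

For $\phi(r)=Cr^{1+\beta}$ the condition $\alpha<\beta$ now reads $p>n-\frac12+\frac{n+2}{2\beta}$. This completes the table in the Introduction.

\end{document}
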